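\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Existence of Regular Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colourable. Erd\H{o}s conjectured in 1989 that there is an $r$-regular $4$-critical graph for every $r\geq 3$. Examples were known for $r\leq 5$ and, through computer searches, for even $r\leq 16$. We prove the conjecture, with graphs that are also $r$-connected. More generally, we show that for $k\geq 4$ and $r\geq k-1$ there are infinitely many $r$-regular $k$-critical graphs whenever $(r-k+2)(r-k+3)>r$. For large $r$, a theorem of Molloy and Reed implies that this condition is also necessary. Our graphs come from two operations, an expansion and an insertion, resembling those that Mayhew, Pivotto and Royle used to generate regular Lehman graphs.
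\end{abstract}

\section{Introduction}

The subject of this paper is the following class of graphs, and the question of which degrees its regular members can have.

\begin{definition}
A finite simple graph is \emph{$k$-critical} if its chromatic number is $k$ and each of its proper subgraphs is $(k-1)$-colourable.
\end{definition}

A $k$-critical graph is connected and has minimum degree at least $k-1$. The $3$-critical graphs are the odd cycles, so the question begins at $k=4$. Regular graphs with a given chromatic number are easy to find. The difficulty is to make every edge indispensable when every vertex has many edges. We first describe what is known, and then our method.

\subsection{Regular $4$-Critical Graphs}

Erd\H{o}s \cite{Erd} conjectured that an $r$-regular $4$-critical graph exists for every $r\geq 3$. The conjecture has been studied together with one attributed to Dirac, dating from 1960, that an $r$-connected $4$-critical graph exists for every $r\geq 3$ (see \cite{DMP04}).

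For $r=3$ the only regular example is $K_4$. Gallai \cite{Gal} constructed examples with $r=4$, and Jensen \cite{Jen} with $r=5$. Pyatkin \cite{Pya} found one with $r=6$. Dobrynin, Mel'nikov and Pyatkin \cite{DMP04,DMP07} searched a class of circulants by computer and found $r$-regular $r$-connected examples for $r=6,8,\ldots,16$. We know of no earlier example with $r>16$, or with $r$ odd and greater than $5$. Simonovits \cite{Sim} and Toft \cite{Toft72} constructed $4$-critical graphs of arbitrarily large minimum degree, but these are not regular.

\begin{theorem}\label{thm:four}
For every $r\geq 3$ there is an $r$-regular $r$-connected $4$-critical graph.
\end{theorem}

\subsection{Chromatic Number Close to the Degree}

For large $k$ not every degree can occur, since a graph whose chromatic number is very close to its maximum degree $\Delta$ has a local reason for this. Emden-Weinert, Hougardy and Kreuter \cite{EHK} showed that colouring becomes NP-complete when the number of colours falls to about $\Delta-\sqrt{\Delta}$. Molloy and Reed \cite{MR} showed that this threshold is exact for large $\Delta$. Those results only bound the degrees from above. We show that the same threshold applies when all degrees must be equal and all edges must be critical.

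\begin{theorem}\label{thm:general}
Let $k\geq 4$ and $r\geq k-1$. If
\begin{equation}\label{threshold}
(r-k+2)(r-k+3)>r,
\end{equation}
then there are infinitely many $r$-regular $k$-critical graphs. If \eqref{threshold} fails and $r$ exceeds an absolute constant, then there are only finitely many.
\end{theorem}

For $k=4$ and $k=5$, inequality \eqref{threshold} holds for all $r\geq k$. Together with $K_k$, this gives every possible degree for both of these chromatic numbers.

\subsection{Lehman Graphs}

Mayhew, Pivotto and Royle \cite{MPR} studied another class of regular graphs arising from minimal obstructions, namely the bipartite graphs of Lehman matrices. They certify such a graph by giving each vertex a \emph{mate}, a set that satisfies every constraint except the one at that vertex. They then give two operations under which mates can be carried to a larger graph. \emph{Biclique expansion} replaces the edges of a perfect matching by complete bipartite graphs and shares the other edges out among the new vertices. \emph{Ladder insertion} reroutes a few edges through a fixed segment, and can be repeated.

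Our two operations resemble theirs, and we borrow their term \emph{mate}. Our starting point is a regular graph with a vertex partition that has no independent transversal, in which every edge has a mate. We expand each vertex into a biclique with one side made complete. The old edges are shared out on one side, and each vertex on the other side receives a single outside neighbour. The mates then become colourings, and we obtain a critical graph in which all vertices but one have degree $r$. Repeatedly rerouting edges through a fixed segment brings the last degree down to $r$.

Several ingredients are classical. Chains of cliques arise from the construction of Haj\'os \cite{Haj}. Toft \cite{Toft70} used a complete bipartite graph to make two forced choices conflict, and the splitting of vertices of high degree appears in \cite{Sim,Toft72}. The segment that we insert is the \emph{reducer} of \cite{EHK,MR}.

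Section~\ref{prelims} sets up the notation and two lemmas. Sections~\ref{expansion} and~\ref{insertion} treat the two operations and prove Theorem~\ref{thm:general}. Section~\ref{connectivity} proves Theorem~\ref{thm:four}, and Section~\ref{open} lists some questions.

\section{Preliminaries}\label{prelims}

Throughout, $k\geq 4$ and $r\geq k-1$, and we put
\[
q=k-1,\qquad s=r-k+2,\qquad d=s^2.
\]
Thus $r=(q-1)+s$, and \eqref{threshold} reads $s(s+1)>r$. This forces $s\geq 2$, which we assume everywhere except in Section~\ref{removal}. A \emph{colouring} is a proper colouring with the colours $0,1,\ldots,q-1$. A graph without isolated vertices is $k$-critical exactly when it has no colouring but has one after any single edge is deleted.

\subsection{Chains}

A \emph{chain} consists of disjoint cliques $C_1,\ldots,C_m$, each with $q-1$ vertices, and $m-1$ pairwise disjoint \emph{connecting edges}, the $i$th of which joins $C_i$ to $C_{i+1}$. A vertex on no connecting edge is a \emph{stub}. There are $(q-3)m+2$ stubs, and both $C_1$ and $C_m$ contain at least one.

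The next lemma is a case of the characterisation of degree-choosable graphs (see \cite{ERT}). We include a proof.

\begin{lemma}\label{chain}
Assign a colour $p_i$ to each clique $C_i$ of a chain, and a colour $f(x)$ to each stub $x$. The following are equivalent.
\begin{enumerate}
\item[(i)] The chain has no colouring in which each $C_i$ avoids $p_i$ and each stub $x$ avoids $f(x)$.
\item[(ii)] The function $f$ is constant, and its value is not among $p_1,\ldots,p_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m=1$, we must match $q-1$ vertices with the $q-1$ colours other than $p_1$. Each vertex accepts at least $q-2$ of them. By Hall's theorem, there is no matching exactly when one of these colours is refused by every vertex.

Let $m>1$, and let $xy$ be the connecting edge with $x\in C_1$. Suppose first that $f$ takes a single value $\gamma\neq p_1$ on the stubs of $C_1$. Then $C_1$ can be coloured, and $x$ must receive $\gamma$. So the problem is equivalent to that for $C_2,\ldots,C_m$ with $f(y)=\gamma$, and induction applies.

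Otherwise (ii) fails, and we must find a colouring. Choose $f(y)$ to differ from the value of $f$ at a stub of $C_m$, and colour $C_2,\ldots,C_m$ by induction. Then let $f(x)$ be the colour of $y$, and colour $C_1$ using the case $m=1$.
\end{proof}

\subsection{Obstructions and Mates}

Let $F$ be a graph whose vertices are partitioned into non-empty \emph{classes}. A \emph{transversal} is a set containing one vertex from each class. A \emph{mate} of an edge $e$ is a transversal that spans $e$ and no other edge.

\begin{definition}
An \emph{obstruction} is a disjoint union of copies of $K_{d,d}$, partitioned into classes so that no transversal is independent and every edge has a mate.
\end{definition}

Let $V$ be a class of an obstruction. Take a mate of an edge with an end in $V$, and remove that end. This gives an independent set with one vertex from each class other than $V$, which we call a \emph{mate of $V$}.

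Arranging complete bipartite graphs so as to exclude independent transversals is a standard device (see \cite{ST,HW}). We need two kinds of link in order to control a congruence later.

\begin{lemma}\label{obstruction}
For all integers $a,b\geq 0$ with $a+b\geq 1$, there is an obstruction with $a+4b$ components and $1+a+5b$ classes.
\end{lemma}

\begin{proof}
Put $L=a+b$. We start with empty \emph{main classes} $V_0,\ldots,V_L$, and add a \emph{link} between $V_{t-1}$ and $V_t$ for each $t=1,\ldots,L$. Of these links, $a$ are simple and $b$ are square.

A \emph{simple link} is one copy of $K_{d,d}$, with one side placed in $V_{t-1}$ and the other in $V_t$. A \emph{square link} consists of four copies, with sides $(A_1,A_1')$, $(A_2,A_2')$, $(B_1,B_1')$ and $(B_2,B_2')$. We place $A_1\cup A_2$ in $V_{t-1}$ and $B_1\cup B_2$ in $V_t$. The remaining vertices are partitioned into four new classes $W_{ij}$, for $i,j\in\{1,2\}$, where $W_{ij}$ consists of a non-empty part of $A_i'$ and a non-empty part of $B_j'$.

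We claim that each link has three properties.
\begin{enumerate}
\item[(a)] If the vertices chosen from $V_{t-1}$ and $V_t$ both lie in the link, then the transversal spans an edge of the link.
\item[(b)] If only one of them does, then vertices can be chosen from the new classes so that no edge of the link is spanned.
\item[(c)] For any edge $e$ of the link, vertices of the link can be chosen from $V_{t-1}$, $V_t$ and the new classes so that only $e$ is spanned.
\end{enumerate}
These are clear for a simple link, so consider a square one. If vertices of $A_i$ and $B_j$ are chosen, then each vertex of $W_{ij}$ is adjacent to one of them, giving (a). For (b), we may assume that the chosen vertex is in $A_1\cup A_2$, and we make all four new choices in $B_1'\cup B_2'$. For (c), we may assume by symmetry that $e$ joins $A_1$ to $A_1'\cap W_{11}$. Choose the ends of $e$, and one vertex from each of $B_1$, $B_2'\cap W_{12}$, $A_2'\cap W_{21}$ and $A_2'\cap W_{22}$.

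A transversal has $L+1$ vertices in main classes. Two of them lie in the same link, so by (a) it is not independent. Now let $e$ be an edge of link $t$. Use (c) in that link. For $j<t-1$ choose the vertex of $V_j$ in link $j+1$, and for $j>t$ choose it in link $j$. Applying (b) to every link other than link $t$ completes a mate of $e$.
\end{proof}

\section{Biclique expansion}\label{expansion}

Let $F$ be an obstruction. An \emph{expansion} of $F$ is a graph built in the following steps.
\begin{enumerate}
\item Replace each vertex $P$ of $F$ by a \emph{cell}, which we also call $P$. The cell consists of a clique on $q-1$ vertices, its \emph{spine}, completely joined to $s$ independent vertices, its \emph{pages}.
\item For each edge $PQ$ of $F$, add one \emph{cross edge} between a page of $P$ and a page of $Q$. Share out the $s^2$ edges at each cell so that every page receives $s$ of them.
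\item For each class of $F$, add connecting edges so that the spines of its cells, in any order, form a chain.
\item Add one more vertex $w$, the \emph{hub}, adjacent to all stubs of all chains.
\end{enumerate}
A page has degree $(q-1)+s=r$. A spine vertex has exactly one neighbour outside its cell, so it has degree $(q-2)+s+1=r$. If $F$ has $v$ components and $c$ classes, then
\begin{equation}\label{hubdegree}
\deg w=2(q-3)dv+2c.
\end{equation}

To correct this degree later, we need to know that any splitting of the hub into two vertices makes the graph colourable.

\begin{definition}
A vertex $w$ of a graph $G$ is \emph{loose} if, for every non-constant function $f\colon N(w)\to\{0,1\}$, the graph $G-w$ has a colouring in which each $x\in N(w)$ avoids $f(x)$.
\end{definition}

\begin{proposition}\label{expand}
An expansion $G$ of an obstruction $F$ is $k$-critical, and its hub is loose.
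\end{proposition}

\begin{proof}
Suppose that $G$ has a colouring, say with $w$ coloured $0$. Each spine uses $q-1$ colours, so the pages of a cell share one colour, which we call the colour of the cell. By Lemma~\ref{chain}, every class contains a cell of colour $0$. Cells that are adjacent in $F$ have different colours, so we obtain an independent transversal. This is a contradiction.

Now let $e$ be an edge of $G$. We construct a colouring of $G-e$ from a suitable mate $T$. In each case we begin by giving colour $0$ to $w$ and to the pages of the cells in $T$. In each component of $F$, the remaining cells on one side receive colour $1$, and those on the other side receive colour $2$.

\medskip\noindent
{\bf Case 1}: $e$ is a cross edge.

Let $T$ be a mate of the corresponding edge of $F$. Then $e$ is the only cross edge whose ends have the same colour. Every class has a cell of colour $0$, so Lemma~\ref{chain} colours all the chains.

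\medskip\noindent
{\bf Case 2}: $e=xy$, where $x$ is a page and $y$ is a spine vertex of a cell $P$.

Take the colouring of Case 1 for a cross edge at $x$, with colour $1$ used on the side containing $P$. Suppose that the class of $P$ has $m$ cells. Each of the $m-1$ cells other than $P$ has a spine vertex of colour $0$, and this vertex is not a stub. No connecting edge has two such ends, so each of the $m-1$ connecting edges has exactly one.

It follows that all neighbours of the spine of $P$ outside that spine have colour $0$. We may therefore permute the colours on this spine so that $y$ has colour $1$. The neighbours of $x$ along cross edges have colours $0$ and $2$, so recolouring $x$ with $1$ gives a colouring of $G-e$.

\medskip\noindent
{\bf Case 3}: $e$ lies in the chain of a class $V$, or joins that chain to $w$.

Let $T$ be a mate of $V$. All cross edges are properly coloured, and Lemma~\ref{chain} colours the chains of the other classes. In the chain of $V$, a stub has $q-2$ available colours and $q-2$ neighbours in the chain. Any other vertex has $q-1$ of each. Once $e$ is deleted, every component of what remains of the chain contains an end of $e$, and this end has more available colours than neighbours in the chain. Colour each component greedily, in order of decreasing distance from such a vertex.

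\medskip
Thus $G$ is $k$-critical. It remains to show that $w$ is loose, so let $f$ be a non-constant function from the stubs to $\{0,1\}$. We choose a set $T$ as follows.

If $f$ is non-constant on the stubs of some class $V$, let $T$ be a mate of $V$. Otherwise $f$ divides the classes into two non-empty groups. Each group omits a class and so has an independent transversal. As $F$ has none, some edge $PQ$ of $F$ joins the two groups. In this case let $T$ be a mate of $PQ$.

Colour each cell of $T$ with the value of $f$ at some stub of its class. A component of $F$ in which $T$ spans no edge has a side disjoint from $T$. Give that side colour $2$, and give the uncoloured cells of the other side colour $0$. If $T$ is a mate of $PQ$, then the component containing $PQ$ meets $T$ only in $P$ and $Q$, which have different colours. Extend each of these two colours to its whole side.

All cross edges are now properly coloured, and no chain satisfies condition (ii) of Lemma~\ref{chain}. So the colouring extends to $G-w$ as required.
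\end{proof}

\section{Reducer insertion and removal}\label{insertion}

Following \cite{MR}, a \emph{reducer} in a graph is a pair $(C,S)$, where $C$ is a clique on $q-1$ vertices, $S$ is an independent set, and the neighbours outside $C$ of each vertex of $C$ are precisely the vertices of $S$. Every colouring is constant on $S$. Inserting reducers will prove the first half of Theorem~\ref{thm:general}, and removing them will prove the second.

\subsection{Reducer Insertion}

Let $w$ be a vertex of degree greater than $s^2$ in a graph $G$. Choose disjoint sets $N_1,\ldots,N_s$, each consisting of $s$ neighbours of $w$, and delete the edges from $w$ to these sets. Add vertices $x_1,\ldots,x_s$, and join $x_i$ to all of $N_i$. Finally add a clique $C$ on $q-1$ vertices, completely joined to $S=\{w,x_1,\ldots,x_s\}$. We call this a \emph{reducer insertion at $w$}.

All the new vertices have degree $r$. The degree of $w$ falls by
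\[
g=s^2-(q-1)=s(s+1)-r,
\]
and no other degree changes. So \eqref{threshold} says exactly that an insertion lowers the degree of $w$.

\begin{proposition}\label{insert}
Let $w$ be a loose vertex of a $k$-critical graph $G$, and let $G'$ be obtained by a reducer insertion at $w$. Then $G'$ is $k$-critical and $w$ is loose in $G'$.
\end{proposition}

\begin{proof}
A colouring of $G'$ would be constant on $S$, and so would give a colouring of $G$. Hence $G'$ has none.

Let $e$ be an edge of $G'$. If $e$ does not meet $C$, then it corresponds to an edge of $G$. Colour $G$ without that edge, copy the colour of $w$ to all of $S$, and use the other colours on $C$.

Suppose that $e$ meets $C$. Let $y$ be the end of $e$ in $S$ if there is one, and any vertex of $S$ otherwise. Give $y$ colour $1$ and the rest of $S$ colour $0$. Every vertex of $S$ has a neighbour in $G-w$, so looseness extends these colours to $G-w$. If $e$ joins $y$ to $C$, give its end in $C$ colour $1$ and use $2,\ldots,q-1$ on the rest of $C$. If $e$ lies inside $C$, then the colours $2,\ldots,q-1$ suffice for $C$ without $e$. Thus $G'$ is $k$-critical.

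Now let $f\colon N_{G'}(w)\to\{0,1\}$ be non-constant, and let $R=N_{G'}(w)\setminus C$, which is non-empty. If $f$ is constant on $C$, let $p$ be its value there. Otherwise choose $p\in\{0,1\}$ to differ from the value of $f$ at some vertex of $R$. In either case, the function on $N_G(w)$ that equals $f$ on $R$ and $p$ elsewhere is non-constant. Colour $G-w$ avoiding this function, and give every $x_i$ colour $p$. The case $m=1$ of Lemma~\ref{chain} colours $C$. Hence $w$ is loose in $G'$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:general}]
We have $g>0$. Put $\mu=(q-3)d$. By \eqref{hubdegree}, the hub of an expansion of the obstruction in Lemma~\ref{obstruction} has degree
\[
2+2a(\mu+1)+2b(4\mu+5).
\]
Since $\mu+1$ and $4\mu+5$ are coprime, this takes every sufficiently large even value. As $r+g=s(s+1)$ is even, it takes the value $r+ug$ for every sufficiently large odd $u$.

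Starting from such an expansion, perform $u$ reducer insertions at the hub. Before each one the hub has degree at least $r+g>s^2$, so the insertion is possible. The result is $r$-regular, and it is $k$-critical by Propositions~\ref{expand} and~\ref{insert}. It has more than $u$ vertices, so we obtain infinitely many graphs.
\end{proof}

\subsection{Reducer Removal}\label{removal}

The converse rests on the main structural result of \cite{MR}, which we state in our notation.

\begin{theorem}[Molloy and Reed \cite{MR}]\label{MRthm}
There is a constant $r_0$ with the following property. Suppose that $r\geq r_0$ and $s(s+1)\leq r$. If a graph has maximum degree at most $r$, chromatic number $q+1$ and no reducer, then the closed neighbourhood of some vertex induces a subgraph with chromatic number $q+1$.
\end{theorem}

In particular, a $k$-critical graph satisfying these hypotheses has at most $r+1$ vertices. Define the \emph{deficiency} of a graph $G$ to be $r|V(G)|-2|E(G)|$.

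\begin{lemma}\label{remove}
Suppose that $s(s+1)\leq r$. Let $(C,S)$ be a reducer in a $k$-critical graph $G$ of maximum degree at most $r$, and obtain $G'$ by deleting $C$ and identifying the vertices of $S$. Then $G'$ is $k$-critical and has maximum degree at most $r$. It has $r$ fewer vertices than $G$, and its deficiency is larger by $r-s(s+1)$.
\end{lemma}

\begin{proof}
Any colouring of $G'$ would extend to $G$, so there is none. If $e$ is an edge not meeting $C$, then a colouring of $G-e$ is constant on $S$. Hence every edge of $G'$ is critical, and in particular no parallel edges are created. As $G'$ is connected, it is $k$-critical.

The degree bound gives $|S|\leq s+1$, and each vertex of $S$ has at most $s$ neighbours outside $C$. So the new vertex has degree at most $s|S|\leq r$. Its degree is also at least $q=r-s+1>s^2$, which forces $|S|=s+1$.

We have therefore lost $(q-1)+s=r$ vertices. Twice the number of lost edges is
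\[
(q-1)(q-2)+2(q-1)(s+1)=(r-s)(r+s+1)=r^2+r-s(s+1),
\]
which gives the stated change in deficiency.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:general}]
Let $r\geq r_0$ and $s(s+1)\leq r$, and let $G$ be $r$-regular and $k$-critical. Apply Lemma~\ref{remove} until no reducer remains, say $u$ times. By Theorem~\ref{MRthm} the final graph has at most $r+1$ vertices, and its deficiency is $u(r-s(s+1))$.

If $r>s(s+1)$, then $u\leq r(r+1)$, so $G$ has at most $(r^2+1)(r+1)$ vertices. If $r=s(s+1)$, then the final graph is $r$-regular and hence is $K_{r+1}$. This gives $s=1$ and $r=2$, which is impossible.
\end{proof}

\section{Connectivity}\label{connectivity}

In this section $k=4$, so $s=r-2$ and each spine is a single edge. A reducer is then cut off by $r-1$ vertices, so for Theorem~\ref{thm:four} we replace the hub by a different segment. We assume that $r\geq 5$, that is, $s\geq 3$.

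Let $H$ consist of a path $p_1p_2p_3p_4$, a vertex $w_0$ adjacent to all four path vertices, and $2s-1$ further vertices called \emph{tips}. Of the tips, $s-1$ are adjacent to $p_1$ and $p_2$, another $s-1$ to $p_3$ and $p_4$, and the last to $p_1$ and $p_4$. Note that $H$ is $2$-connected.

Take the obstruction of Lemma~\ref{obstruction} with $a=s^2-2$ and $b=0$. Expand it so that, in every class meeting two links, the cells of those links alternate along the chain. There are $2s^2-2$ stubs, all in different cells. Delete the hub, add $H$, and join each stub to one vertex of $H$, giving $s$ stubs to each tip and $s-2$ to $w_0$. Call the result $G_r$. It is $r$-regular and has $2r(s^2-1)^2$ vertices.

\begin{proposition}\label{Gcritical}
The graph $G_r$ is $4$-critical.
\end{proposition}

\begin{proof}
In a colouring of $H$, the path alternates between the two colours not used on $w_0$, so every tip has the colour of $w_0$. Such a colouring exists. By Proposition~\ref{expand}, it follows that $G_r$ has no colouring and that every edge outside $H$ is critical.

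Let $e$ be an edge of $H$. Since the hub was loose, it suffices to colour $H-e$ so that $w_0$ has colour $0$, some tips have colour $1$, and all other tips have colour $0$. If $e$ joins a tip to $p_i$, colour the path alternately with $1$ and $2$ so that $p_i$ has colour $1$, and give colour $1$ to that tip alone. Up to symmetry, the remaining cases are as follows.
\begin{center}
\begin{tabular}{ccl}
\hline
$e$ & colours of $p_1,p_2,p_3,p_4$ & tips of colour $1$\\
\hline
$p_1p_2$ & $2,2,1,2$ & those adjacent to $p_2$\\
$p_2p_3$ & $2,1,1,2$ & the one adjacent to $p_1$ and $p_4$\\
$w_0p_1$ & $0,2,1,2$ & those adjacent to $p_1$\\
$w_0p_2$ & $2,0,2,1$ & those adjacent to $p_2$\\
\hline
\end{tabular}
\end{center}
Each row gives a colouring of $H-e$ of the required kind.
\end{proof}

\begin{lemma}\label{hubneighbours}
Every non-empty set $U\subseteq V(H)$ has at least $r$ neighbours in $G_r-U$.
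\end{lemma}

\begin{proof}
If $U$ contains two tips, then it is adjacent to $2s\geq r$ stubs. If it contains exactly one, then it is adjacent to $s$ stubs and, by $2$-connectivity, to two vertices of $H-U$. So assume that $U$ contains no tip. We may also assume that $|U|\geq 2$, and we note that $2s-1\geq r$.

If $U$ meets both $\{p_1,p_2\}$ and $\{p_3,p_4\}$, then its neighbours include $2s-2$ tips and either $w_0$ or a stub. Otherwise we may assume that $U\subseteq\{w_0,p_1,p_2\}$. If $w_0\in U$, the neighbours include $s-1$ tips, $s-2$ stubs, $p_3$ and $p_4$. If $U=\{p_1,p_2\}$, they are $s$ tips, $w_0$ and $p_3$.
\end{proof}

\begin{proposition}\label{Gconnected}
The graph $G_r$ is $r$-connected.
\end{proposition}

\begin{proof}
Let $Z$ be a set of at most $r-1=s+1$ vertices. Call a cell \emph{broken} if both of its spine vertices are in $Z$. If $\beta$ cells are broken, then $\beta\leq(s+1)/2<s$. What remains of an unbroken cell is connected, so it lies in one component of $G_r-Z$.

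Suppose that the unbroken cells of some link do not all lie in one component. Divide them into two non-empty sets, keeping cells in the same component together. Each cross edge between the two sets has an end in $Z$. So there are at most $zs$ such edges, where $z$ is the number of pages of this link in $Z$. On the other hand, the unbroken cells form a complete bipartite graph with at least $s^2-\beta$ vertices on each side, which is $(s^2-\beta)$-edge-connected. Hence $z\geq s$, and therefore $\beta=0$.

A set with $i$ vertices on one side of $K_{d,d}$ and $j$ on the other is left by $i(d-j)+j(d-i)$ edges. If $2\leq i+j\leq 2d-2$, this is at least $2d-2$, which exceeds $s(s+1)$. So in every division as above, one of the two sets is a single cell. Consequently all cells of the link but one lie in the same component. Call the remaining cell \emph{exceptional}. Since $2s>|Z|$, at most one link has an exceptional cell.

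Consecutive links are joined by $2d-1$ disjoint connecting edges. At most $s+1$ of these meet $Z$, and at most two meet an exceptional cell. Since $2d-1>s+3$, all cells that are neither broken nor exceptional lie in a single component $K$.

Suppose that there is an exceptional cell $P$. Then no cell is broken, and at most one vertex of $Z$ is not a page. Thus $H-Z$ is connected. Of the $2s^2-2$ edges leaving $H$, at most $s$ meet $Z$ and at most one meets $P$, so $H-Z$ lies in $K$. The two edges from the spine of $P$ to the outside of $P$ are disjoint and contain no page. One of them avoids $Z$ and so joins $P$ to $K$, a contradiction. Hence every unbroken cell lies in $K$.

Next let $x\notin Z$ be a page of a broken cell. Its cross edges lead to $s$ other cells, and $Z$ has at most $s-1$ vertices outside the cell of $x$. One of those cells is disjoint from $Z$, so $x\in K$. Any component other than $K$ is therefore contained in $H$, which is impossible by Lemma~\ref{hubneighbours}.
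\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For $r\geq 5$, apply Propositions~\ref{Gcritical} and~\ref{Gconnected}. For $r=3$, take $K_4$.

For $r=4$ we use a known example, the circulant on $\mathbb{Z}_{13}$ with differences $\pm1$ and $\pm5$. Its independence number is $4$ \cite{GG}, so it has no $3$-colouring. Colouring $0,1,\ldots,12$ by their residues modulo $3$ fails only on the edge joining $0$ and $12$. Multiplication by $5$ is an automorphism, so the graph is edge-transitive and hence $4$-critical. It is $4$-connected because the connectivity of a connected edge-transitive graph equals its minimum degree \cite{Wat}.
\end{proof}

\section{Open Problems}\label{open}

Our constructions work for all $k$ and $r$ satisfying \eqref{threshold}, but the converse is proved only for large $r$. Brooks' theorem deals with $r=k-1$, so the first undecided case is $k=r=6$, where the two sides of \eqref{threshold} are equal.

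\begin{question}
Is \eqref{threshold} necessary, for all $k\geq 4$ and $r\geq k-1$, for there to be infinitely many $r$-regular $k$-critical graphs?
\end{question}

The circulants of \cite{DMP04,DMP07} are vertex-transitive, whereas our graphs contain several visibly different kinds of vertex.

\begin{question}
Are there vertex-transitive $4$-critical graphs of arbitrarily large degree?
\end{question}

The graph $G_r$ has about $2r^5$ vertices. For even $r$, an expansion with $a=r/2-1$ and $b=0$ is already $r$-regular, and it has $r(r-2)^3+1$ vertices. We do not expect either figure to be close to the minimum.

\begin{question}
What is the smallest order of an $r$-regular $4$-critical graph?
\end{question}

Finally, both of our operations rely on cliques to force two vertices to have the same colour.

\begin{question}
Is there a triangle-free $r$-regular $4$-critical graph for every $r\geq 4$?
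\end{question}

\end{document}
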